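\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stationary measures of Kac-type exchange models without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the stationary measures of a class of conservative exchange models, including the Kipnis--Marchioro--Presutti model, on $\Z^d$, on graphs satisfying volume doubling and the Poincar\'e inequality, and on recurrent graphs of bounded degree. With no assumption on moments, growth or translation invariance, the extremal stationary measures form a one-parameter family and have finite variance. On regular trees, in contrast, we construct extremal stationary measures with infinite mean.
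\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the stationary measures of a class of conservative dynamics on an infinite connected graph $G=(V,\CE)$ with bounded degrees. A configuration $\eta\in\Omega:=[0,+\infty)^V$ assigns an energy to each vertex. Every edge $\{x,y\}$ rings at rate one, and its endpoints then collide according to the rule
\begin{equation}\label{rule}
(\eta(x),\eta(y))\longmapsto\big((1-A)\eta(x)+B\eta(y),\ A\eta(x)+(1-B)\eta(y)\big),
\end{equation}
where $(A,B)$ is a random vector of $[0,1]^2$, drawn independently at each collision.

The best known example is the heat conduction model of Kipnis, Marchioro and Presutti \cite{KMP} (KMP, for short), in which $(A,B)=(1-U,U)$ with $U$ uniform on $(0,1)$. When $U$ has the arcsine law, $\eta$ is the kinetic energy in Kac's model \cite{Kac} with collisions restricted to the edges of $G$. The averaging process \cite{AL} corresponds to $A=B=1/2$, and the immediate exchange model \cite{HP} to independent uniform $A$ and $B$. The market with saving propensity $\sigma\in(0,1)$ of \cite{CC} corresponds to $(A,B)=(1-\sigma)(1-U,U)$; its equilibria are not of product form, see \cite{CRR}. On finite graphs the whole class has recently been studied in \cite{CQS,KQS}.

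On infinite graphs, the model for a complete description is the theorem of Liggett and Spitzer on the symmetric exclusion process, see Chapter VIII of \cite{Lig}. Its proof uses duality and the boundedness of the occupation variables. When the local variables are unbounded, duality gives information only on measures whose moments are finite and controlled in space. Accordingly, the ergodic theory of the smoothing and potlatch processes in \cite{LS} and in Chapter IX of \cite{Lig} is developed under moment assumptions. The classifications of Kuoch and Redig \cite{KR} and of Redig and van Wiechen \cite{RW}, for the inclusion process and related models, concern tempered measures, whose moments of every order are bounded uniformly in space. To our knowledge, it was not known whether the KMP model on $\Z^d$ has stationary measures outside this class.

There is a reason to take such measures seriously. Durrett and Liggett \cite{DL} raised the problem of invariant measures with infinite mean for linear particle systems, and found them in the mean-field analogue of the non-conservative smoothing and potlatch processes.

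Here we settle the problem for the dynamics \eqref{rule} on lattices, and we show that the answer depends on the graph. In short, {\it on $\Z^d$, and more generally on graphs which are recurrent or satisfy the parabolic Harnack inequality, every stationary measure is the law of $\Theta\zeta$, where $\zeta$ is a fixed random field with finite variance and $\Theta\geq0$ is an independent random variable; on a regular tree of degree at least three there are extremal stationary measures with infinite mean.} Under the Harnack inequality we also characterize the initial configurations from which the process converges in law.

The proofs start from the fact that the energy at time $t$ is a randomly weighted sum of the initial energies,
\begin{equation}\label{sum}
\eta_t(x)=\sum_{y\in V}\eta_0(y)K_{0,t}(y,x),
\end{equation}
with weights independent of $\eta_0$. On a lattice a single large term cannot go unnoticed. If it makes the average of $\eta_0$ over a ball of radius $R$ large, then $\eta_t$ is large at the center, with probability bounded below, at every time $t\in[R^2,4R^2]$. The maximal ergodic theorem turns this into an almost sure bound on all spatial averages, which takes the place of the missing moment assumption. On a tree the contribution of a remote source is typically much smaller than its mean, and infinitely many sources can be superposed.

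Section \ref{S:prel} describes the weights in \eqref{sum}, the field $\zeta$ and the heat kernel bounds that we use. The main results are stated in Section \ref{S:main}. Section \ref{S:weights} contains the estimates for the sums \eqref{sum}, in particular a local limit theorem for the weights. All the remaining proofs are in Section \ref{S:proofs}.

\section{Equilibria of the exchange dynamics}\label{S:prel}

Our standing assumption is that
\[
\text{\it $(A,B)$ and $(B,A)$ have the same law, and $P\{0<A<1\}>0$.}
\]
The first condition makes \eqref{rule} independent of the order of the endpoints. The second one excludes rules which never split the energy of a vertex. Set
\[
r:=\E[A],\quad r_1:=\E[A(1-A)],\quad r_2:=\E[A^2],\quad r_3:=\E[(1-A)B],\quad r_4:=\E[AB].
\]
Since $r_1+r_2=r=r_3+r_4$ and $r_4\le r_2$, one has $\kappa:=r_3/r_1\in[1,+\infty)$.

We write $\|\cdot\|$ for the norm of $L^2(P)$, $|\cdot|_p$ for the norm of $\ell^p(V)$, and $\langle f,g\rangle:=\sum_y f(y)g(y)$. The graph distance is $\dd$, the closed ball is $\CB(x,R)$ and its cardinality is $v(x,R)$. A vertex $o$ is fixed, and $v_t:=v(o,\sqrt t)$. The positive constants $c,C$ may change from line to line.

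\subsection{Representation by random weights}

Attach to each edge a Poisson process on $\R$ with independent marks distributed as $(A,B)$. We call this family the {\it noise}. For $s\le t$, let $K_{s,t}(y,x)$ be the energy at $x$ at time $t$ when the system starts at time $s$ with unit energy at $y$ and none elsewhere.

The set of vertices joined to a given one by a chain of successive rings, forward or backward in time, grows no faster than a Yule process. Hence, almost surely, every row and every column of $K_{s,t}$ has finitely many non-zero entries. The rows sum to one, $K_{s,u}=K_{s,t}K_{t,u}$, and disjoint time intervals give independent matrices. Thus $\eta_t=\eta_0K_{0,t}$ is defined for {\it every} $\eta_0\in\Omega$. We denote its Markov semigroup by $(T_t)_{t\geq0}$, and call a probability measure $\mu$ on $\Omega$ stationary if $\mu T_t=\mu$ for all $t$.

The matrix $K_{s,t}$ is the transition matrix of a particle which, at a ring of $\{x,y\}$, moves from $x$ to $y$ with probability $A$ and from $y$ to $x$ with probability $B$. Therefore $p_t(y,x):=\E[K_{0,t}(y,x)]$ is the symmetric transition function of the walk crossing each edge at rate $r$. Its semigroup is denoted by $P_t$.

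In the same way, $\E[K_{0,t}(y,x)K_{0,t}(y',x')]$ is the transition function, from $(y,y')$ to $(x,x')$, of a chain on $V^2$. A particle crosses an edge which does not contain the other particle at rate $r$. The transitions associated with an edge $\{x,y\}$ containing both particles are
\[
\begin{array}{ll}
(x,x)\to(x,y),\,(y,x)\ \text{ at rate $r_1$ each},\quad & (x,x)\to(y,y)\ \text{ at rate $r_2$},\\
(x,y)\to(x,x),\,(y,y)\ \text{ at rate $r_3$ each},\quad & (x,y)\to(y,x)\ \text{ at rate $r_4$}.
\end{array}
\]
This chain is irreducible. It is reversible with respect to the measure $w$ which equals $\kappa$ on the diagonal and $1$ elsewhere. If $q_t$ is its symmetric transition density with respect to $w$, then
\begin{equation}\label{second}
\E[K_{0,t}(y,x)K_{0,t}(y',x)]=\kappa\, q_t((x,x),(y,y')).
\end{equation}
Summing over $y,y'$ and using $w\geq1$, one obtains
\begin{equation}\label{L2}
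\|\one K_{0,t}(x)\|^2\le\kappa .
\end{equation}

\subsection{The equilibrium field}

The following construction is standard for linear systems, see Chapter IX of \cite{Lig}. A function $h$ is harmonic if $\sum_{y\sim x}(h(y)-h(x))=0$ for every $x$.

\begin{proposition}\label{P:field}
Let $h\geq0$ be bounded and harmonic. Then
\[
\zeta^h_t(x):=\lim_{s\to+\infty}hK_{t-s,t}(x)
\]
exists a.s. and in $L^2$, has mean $h(x)$, and satisfies $\zeta^h_t=\zeta^h_sK_{s,t}$ for $s\le t$. Let $\zeta_t:=\zeta^{\one}_t$ and, for $\rho\geq0$, let $\nu_\rho$ be the law of $\rho\zeta_0$.
\begin{itemize}
\item[(i)] $\E[\zeta_0(x)^2]\le\kappa$, and $\zeta_0\not\equiv0$ a.s.
\item[(ii)] Each $\nu_\rho$ is an extremal stationary measure.
\item[(iii)] If the law of an i.i.d. field with mean one and finite variance is stationary, then it is $\nu_1$.
\end{itemize}
\end{proposition}

\subsection{Harnack graphs}

We say that $G$ is a {\it Harnack graph} if, for all $x\in V$, $R>0$ and $f:V\to\R$,
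\begin{gather}
v(x,2R)\le Cv(x,R),\label{VD}\\
\min_{m\in\R}\sum_{y\in\CB(x,R)}(f(y)-m)^2\le CR^2\sum_{\{y,z\}\in\CE,\ y,z\in\CB(x,2R)}(f(y)-f(z))^2.\label{PI}
\end{gather}
These conditions are equivalent to the parabolic Harnack inequality \cite{Del}. They hold for $\Z^d$, for Cayley graphs of polynomial growth, and for bounded degree graphs roughly isometric to these, see \cite{CS}. By \eqref{VD} there is $\gamma>0$ such that
\begin{equation}\label{VD2}
v(x,R')\le C(R'/R)^\gamma v(y,R)\qquad\text{if $0<R\le R'$ and $\dd(x,y)\le R'$.}
\end{equation}
We need the following form of Delmotte's estimates.

\begin{proposition}[\cite{Del}]\label{P:heat}
On a Harnack graph there is $\theta\in(0,1]$ such that, for all $t\geq1$ and $x,y,y'\in V$,
\begin{gather}
p_t(x,y)\le\frac{Ce^{-c\,\dd(x,y)/\sqrt t}}{v(x,\sqrt t)},\qquad
p_t(x,y)\geq\frac{c}{v(x,\sqrt t)}\quad\text{if }\dd(x,y)\le\sqrt t,\label{H1}\\
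|p_t(x,y)-p_t(x,y')|\le\frac{C}{v(x,\sqrt t)}\Big(\frac{\dd(y,y')}{\sqrt t}\Big)^\theta,\label{H2}\\
q_t((x,x),(y,y))\le\frac{Ce^{-c\,\dd(x,y)/\sqrt t}}{v(x,\sqrt t)^2},\label{H3}\\
|q_t((x,x),(y,y))-q_t((x,x),(y,y'))|\le\frac{C}{v(x,\sqrt t)^2}\Big(\frac{\dd(y,y')}{\sqrt t}\Big)^\theta.\label{H4}
\end{gather}
\end{proposition}

Finally, for $\eta\in\Omega$ set
\[
\bar\eta(R):=\frac1{v(o,R)}\sum_{y\in\CB(o,R)}\eta(y),\qquad M(\eta):=\sup_{R=1,2,\dots}\bar\eta(R).
\]
On a Harnack graph, summing over the annuli of width $\sqrt t$ and using \eqref{VD2} and \eqref{H1}, one gets
\begin{equation}\label{annuli}
\frac1{v_t}\sum_y\eta(y)e^{-c\,\dd(o,y)/\sqrt t}\le CM(\eta),\qquad
\sum_zp_t(y,z)\,\dd(y,z)^\beta\le Ct^{\beta/2}
\end{equation}
for $t\geq1$ and $0<\beta\le1$. In particular $P_t\eta(o)\le CM(\eta)$.

\section{Main results: stationary measures and domains of attraction}\label{S:main}

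The first theorem requires invariance only at integer times.

\begin{theorem}[Classification]\label{T:class}
Let $G$ be a Harnack graph or a recurrent graph, and let $\mu$ be a probability measure on $\Omega$ such that $\mu T_1=\mu$. Then
\begin{equation}\label{mixture}
\mu=\int_{[0,+\infty)}\nu_\rho\,\pi(d\rho)
\end{equation}
for some probability measure $\pi$. The extremal stationary measures are exactly the $\nu_\rho$, $\rho\geq0$.
\end{theorem}

In Kac's model on $G$ each vertex has a real velocity, and at each ring the pair of velocities on the edge is rotated by an independent uniform angle.

\begin{corollary}\label{C:KMP}
Let $G$ be as in {\rm Theorem \ref{T:class}}, for instance $G=\Z^d$ with $d\geq1$.
\begin{itemize}
\item[(i)] If $(A,B)=(1-U,U)$ with $U$ of law $\mathrm{Beta}(k,k)$, the stationary measures are the scale mixtures of i.i.d. Gamma fields of shape $k$. The case $k=1$ is the KMP model.
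\item[(ii)] The stationary measures of Kac's model on $G$ are the scale mixtures of i.i.d. centered Gaussian fields.
\end{itemize}
\end{corollary}

The next result applies to every initial configuration, however fast it grows.

\begin{theorem}[Domains of attraction]\label{T:conv}
Let $G$ be a Harnack graph and let $\eta_0\in\Omega$ be deterministic. Then $\eta_t$ converges in law in $\Omega$, as $t\to+\infty$, if and only if $P_t\eta_0(o)$ converges to a finite number $\rho$. In this case the limit is $\nu_\rho$.
\end{theorem}

Heavy-tailed data lead to a scale mixture of the same equilibria, with a stable mixing law. A mean-field counterpart of this statement can be found in \cite{BL}.

\begin{theorem}[Heavy-tailed data]\label{T:stable}
Let $G=\Z^d$ and let the $\eta_0(y)$ be i.i.d., with $P\{\eta_0(0)>u\}\sim c_0u^{-\alpha}$ as $u\to+\infty$, where $0<\alpha<1$ and $c_0>0$. Then $t^{-\frac d2(\frac1\alpha-1)}\eta_t$ converges in law to $S\zeta_0$, where $S$ is independent of $\zeta_0$ and
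\[
\E[e^{-\lambda S}]=\exp\big\{-c_0\Gamma(1-\alpha)(4\pi r)^{d(1-\alpha)/2}\alpha^{-d/2}\lambda^\alpha\big\}\qquad(\lambda\geq0).
\]
\end{theorem}

\begin{remark}
A mixture \eqref{mixture} has infinite mean whenever $\pi$ does, as for $S\zeta_0$ above. By {\rm Theorem \ref{T:class}}, on a lattice this is the only way in which a stationary measure can have infinite mean.
\end{remark}

On trees the same conclusion is false, for every collision rule.

\begin{theorem}[Infinite mean on trees]\label{T:tree}
Let $G$ be the regular tree of degree $b+1\geq3$. There is an extremal stationary measure $\mu$ such that, for every $x\in V$ and every $\beta\in(0,1)$,
\[
\int\eta(x)^\beta\,\mu(d\eta)<+\infty\qquad\text{and}\qquad\int\eta(x)\,\mu(d\eta)=+\infty.
\]
The corresponding stationary process is a function of the noise and is mixing in time.
\end{theorem}

\section{Estimates for the randomly weighted sums}\label{S:weights}

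Fix $x\in V$ and set $a_s(y):=K_{-s,0}(y,x)$, so that $\langle a_t,\eta_0\rangle$ has the same law as $\eta_t(x)$. The process $(a_s)_{s\geq0}$ starts from the indicator of $x$, has finite support and takes values in $[0,1]^V$. At a ring of $\{y,z\}$ it changes by
\begin{equation}\label{back}
a(y)\mapsto a(y)+A\delta,\qquad a(z)\mapsto a(z)-B\delta,\qquad\delta:=a(z)-a(y).
\end{equation}
This is the hidden parameter model of \cite{DFG,KQS}, and identity \eqref{energy} below is a second moment computation of the kind used in \cite{KQS}. The comparison with a Yule process shows that the size of the support has all moments, which justifies the use of Dynkin's formula.

\begin{lemma}\label{L:energy}
One has $\E[|a_s|_2^2]\to0$ as $s\to+\infty$. Moreover, for $0\le s\le t$ and every bounded $\phi\geq0$,
\begin{equation}\label{mart}
\big\|\langle a_t,\phi\rangle-\langle a_s,P_{t-s}\phi\rangle\big\|^2\le\frac{|\phi|_\infty^2}{2r_1}\,\E[|a_s|_2^2].
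\end{equation}
\end{lemma}

\begin{proof}
Let $\CD(a):=\sum_{\{y,z\}\in\CE}(a(y)-a(z))^2$. The jump \eqref{back} changes $|a|_2^2$ by $2\delta(Aa(y)-Ba(z))+(A^2+B^2)\delta^2$, whose mean is $-2r_1\delta^2$. Hence
\begin{equation}\label{energy}
\frac{d}{ds}\E[|a_s|_2^2]=-2r_1\E[\CD(a_s)].
\end{equation}
For every $m\geq1$, each vertex is the origin of a self-avoiding path with $m$ vertices, and $a\le|a|_1/m$ at one of them. Therefore $|a|_\infty\le|a|_1/m+\sqrt{m\CD(a)}$. Since $|a|_2^2\le|a|_1|a|_\infty$, \eqref{L2} gives
\[
\E[|a_s|_2^2]\le\frac\kappa m+\big(\kappa m\,\E[\CD(a_s)]\big)^{1/2}.
\]
By \eqref{energy}, the left-hand side is non-increasing in $s$ and $\liminf_s\E[\CD(a_s)]=0$. As $m$ is arbitrary, the first claim follows.

The process $u\mapsto\langle a_u,P_{t-u}\phi\rangle$ is a martingale of finite variation on $[s,t]$. Its jump at \eqref{back} is $\delta(AP_{t-u}\phi(y)-BP_{t-u}\phi(z))$, which is at most $|\delta||\phi|_\infty$ in modulus. Thus the left-hand side of \eqref{mart} is at most $|\phi|_\infty^2\int_s^t\E[\CD(a_u)]du$, and \eqref{energy} concludes the proof.
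\end{proof}

The second part of the next lemma is a local limit theorem with a random prefactor. Results of this form for random walks and flows in Euclidean space-time environments are proved in \cite{BMP,DG}.

\begin{lemma}\label{L:main}
Let $G$ be a Harnack graph. There is $c_*\in(0,1)$ such that, for every $\eta\in\Omega$, every integer $R\geq1$ and every $t\in[R^2,4R^2]$,
\begin{equation}\label{flood}
P\{\eta K_{0,t}(o)\geq c_*\bar\eta(R)\}\geq c_*.
\end{equation}
Moreover, for every $x\in V$ there is a function $\omega(t)$, tending to $0$ as $t\to+\infty$, such that
\begin{equation}\label{LLT}
\big\|K_{-t,0}(y,x)-p_t(o,y)\zeta_0(x)\big\|\le\frac{\omega(t)}{v_t}\,e^{-c\,\dd(o,y)/\sqrt t}\qquad(y\in V,\ t\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $x$. By \eqref{VD2}, $v(x,\sqrt t)$ is comparable with $v_t$ for $t\geq1$. Hence \eqref{second}, \eqref{H3} and \eqref{H4} yield
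\begin{equation}\label{abounds}
\|a_t(y)\|\le\frac C{v_t}e^{-c\,\dd(o,y)/\sqrt t},\qquad
\|a_t(y)-a_t(y')\|\le\frac C{v_t}\Big(\frac{\dd(y,y')}{\sqrt t}\Big)^{\theta/2}.
\end{equation}

\underline{Proof of \eqref{flood}.}
Take $x=o$ and let $Y:=\sum_{y\in\CB(o,R)}\eta(y)a_t(y)$, so that $Y\le\langle a_t,\eta\rangle$. Since $R\le\sqrt t\le2R$, the lower bound in \eqref{H1} and \eqref{VD} give $\E[Y]\geq c\bar\eta(R)$. The first bound in \eqref{abounds} and Minkowski's inequality give $\|Y\|\le C\bar\eta(R)$. The claim follows from the Paley--Zygmund inequality.

\underline{Proof of \eqref{LLT}.}
Let $D_t(y):=v_t\|a_t(y)-p_t(o,y)\zeta_0(x)\|$. By \eqref{H1} and \eqref{abounds},
\begin{equation}\label{crude}
D_t(y)\le Ce^{-c\,\dd(o,y)/\sqrt t}.
\end{equation}
It is enough to prove that, for each $L\geq1$, $D_t(y)\to0$ uniformly for $y\in\CB(o,L\sqrt t)$. Indeed, \eqref{crude} then implies $\sup_yD_t(y)\to0$, and the geometric mean of this bound and \eqref{crude} is \eqref{LLT}.

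Fix $\eps\in(0,1)$ and $s\geq1$. For $t$ so large that $\eps t\geq s+1$, and for $y\in\CB(o,L\sqrt t)$, put
\[
\phi:=p_{\eps t}(y,\cdot),\qquad\tau:=(1+\eps)t-s,\qquad W_s:=|a_s|_1.
\]
Note that $P_{t-s}\phi=p_\tau(y,\cdot)$ and $1\le\tau-t\le\eps t$. We pass from $a_t(y)$ to $p_t(o,y)\zeta_0(x)$ in five steps.

First, by the second bounds in \eqref{abounds} and \eqref{annuli},
\[
v_t\|a_t(y)-\langle a_t,\phi\rangle\|\le C\sum_z\phi(z)\Big(\frac{\dd(y,z)}{\sqrt t}\Big)^{\theta/2}\le C\eps^{\theta/4}.
\]
Second, \eqref{H1} and \eqref{VD2} give $|\phi|_\infty\le C_{L,\eps}/v_t$, so that by \eqref{mart}
\[
v_t\|\langle a_t,\phi\rangle-\langle a_s,p_\tau(y,\cdot)\rangle\|\le C_{L,\eps}\,\E[|a_s|_2^2]^{1/2}.
\]
Third, by \eqref{H2} and \eqref{VD2},
\[
v_t\|\langle a_s,p_\tau(y,\cdot)\rangle-W_sp_\tau(y,o)\|\le C_L\,t^{-\theta/2}\sum_z\|a_s(z)\|\,\dd(o,z)^\theta,
\]
where the sum is finite by \eqref{abounds} and does not depend on $t$. Fourth, by \eqref{L2}, \eqref{H2} and \eqref{annuli},
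\[
v_t\|W_s\|\,|p_\tau(o,y)-p_t(o,y)|\le Cv_t\sum_zp_{\tau-t}(y,z)|p_t(o,z)-p_t(o,y)|\le C\eps^{\theta/2}.
\]
Finally, $v_tp_t(o,y)\|W_s-\zeta_0(x)\|\le C\|W_s-\zeta_0(x)\|$. Adding the five estimates, one obtains
\[
\limsup_{t\to+\infty}\sup_{y\in\CB(o,L\sqrt t)}D_t(y)\le C\eps^{\theta/4}+C_{L,\eps}\,\E[|a_s|_2^2]^{1/2}+C\|W_s-\zeta_0(x)\|.
\]
The last two terms vanish as $s\to+\infty$, by Lemma \ref{L:energy} and the definition of $\zeta_0$. It remains to let $\eps\to0$.
\end{proof}

Minkowski's inequality, \eqref{LLT} and \eqref{annuli} now give the following approximation.

\begin{corollary}\label{C:approx}
Let $G$ be a Harnack graph and let $\eta\in\Omega$ satisfy $M(\eta)<+\infty$. Then, for every $x\in V$,
\[
\lim_{t\to+\infty}\big\|\eta K_{-t,0}(x)-P_t\eta(o)\,\zeta_0(x)\big\|=0.
\]
\end{corollary}

\section{Proofs}\label{S:proofs}

\subsection{Preliminary results}

\begin{proof}[Proof of Proposition \ref{P:field}]
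Since $p_t$ is symmetric and $P_th=h$, the process $s\mapsto hK_{t-s,t}(x)$ is a non-negative martingale. It is bounded in $L^2$ by \eqref{L2}, so it converges a.s. and in $L^2$. The identity $\zeta_t^h=\zeta_s^hK_{s,t}$ follows because the columns of $K_{s,t}$ have finite support.

(i) The bound follows from \eqref{L2}. Since the rows of $K_{-n,0}$ sum to one, $\zeta_0\equiv0$ if and only if $\zeta_{-n}\equiv0$. This is therefore a tail event of the noise. Its probability is not one, because $\E[\zeta_0(x)]=1$, and hence it is zero.

(ii) The field $\zeta_t$ is a function of the noise before time $t$, and this function commutes with time shifts. So $(\rho\zeta_t)_t$ is a stationary Markov process with semigroup $T_t$, and it is mixing as a factor of the noise. If $\nu_\rho$ is a proper convex combination of two stationary measures, their path laws are shift invariant and absolutely continuous with respect to this ergodic law. Hence they coincide with it.

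(iii) Let $\eta$ be such a field, independent of the noise. Then $\eta K_{-s,0}$ has the law of $\eta$, while
\[
\|\eta K_{-s,0}(x)-\one K_{-s,0}(x)\|^2=\mathrm{Var}(\eta(o))\,\E[|a_s|_2^2]\to0
\]
by Lemma \ref{L:energy}. Thus $\eta$ has the law of $\zeta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:heat}]
Conditions \eqref{VD} and \eqref{PI} pass from $G$ to the Cartesian product $G\times G$, because a variance under a product measure is at most the sum of the mean conditional variances. The jump graph of the two-particle chain contains $G\times G$, its other edges join points at distance two in $G\times G$, and its non-zero conductances take finitely many values. By stability under rough isometries \cite{CS}, this network also satisfies \eqref{VD} and \eqref{PI}. Its ball of radius $R$ around $(x,x)$ has volume comparable with $v(x,R)^2$.

Let $\mathcal L$ be the generator of either chain, and let $\Lambda\geq1$ be at least twice its maximal jump rate. The chain $I+\mathcal L/\Lambda$ is lazy and reversible, and its non-zero transition probabilities are bounded below. Denote by $k_n$ its transition density and by $\mathrm{vol}$ and $\dd$ its volume and distance. Theorem 1.7 and Section 4.1 of \cite{Del} give
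\[
\frac{c\,e^{-C\dd(x,y)^2/n}}{\mathrm{vol}(x,\sqrt n)}\le k_n(x,y)\le\frac{C\,e^{-c\,\dd(x,y)^2/n}}{\mathrm{vol}(x,\sqrt n)},\qquad
|k_n(x,y)-k_n(x,y')|\le\frac{C\,(\dd(y,y')/\sqrt n)^\theta}{\mathrm{vol}(x,\sqrt n)},
\]
where the lower bound requires $\dd(x,y)\le n$.

The density in continuous time is the average of $k_n$ over a Poisson index $n$ with mean $\Lambda t$. The terms with $\Lambda t/2\le n\le2\Lambda t$ give \eqref{H1}--\eqref{H4}. Since $k_n(x,y)=0$ for $n<\dd(x,y)$, the other terms contribute at most $Ce^{-c(t+\dd(x,y))}$. This is absorbed in the upper bounds, because volumes grow at most polynomially.
\end{proof}

The following estimate replaces the moment assumptions.

\begin{lemma}\label{L:max}
Let $G$ be a Harnack graph and let $\mu T_1=\mu$. Then, for every $L>0$,
\[
\mu\{M>L/c_*\}\le\frac2{c_*}\,\mu\{\eta(o)>L\}.
\]
In particular $M<+\infty$ $\mu$-almost surely.
\end{lemma}

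\begin{proof}
Let $f$ be the indicator of $\{\eta(o)>L\}$. If $M(\eta)>L/c_*$, then $c_*\bar\eta(R)>L$ for some integer $R\geq1$. By \eqref{flood}, $T_nf(\eta)\geq c_*$ for all integers $n\in[R^2,4R^2]$. Hence
\[
f^*(\eta):=\sup_{N\geq1}\frac1N\sum_{n=0}^{N-1}T_nf(\eta)\geq\frac34c_*.
\]
The operator $T_1$ is a positive contraction of $L^1(\mu)$ and of $L^\infty(\mu)$. Hopf's maximal inequality, see Chapter 1 of \cite{Kr}, then states that $\mu\{f^*>\lambda\}\le\lambda^{-1}\int f\,d\mu$ for every $\lambda>0$. Take $\lambda=c_*/2$.
\end{proof}

Now let $G$ be the regular tree of degree $b+1\geq3$, and fix a ray $o=x_0,x_1,x_2,\dots$. Denote by $y^+$ the neighbor of $y$ in the direction of the end of this ray. Define $\ell:V\to\Z$ by $\ell(o)=0$ and $\ell(y^+)=\ell(y)+1$. Each vertex equals $y^+$ for exactly $b$ vertices $y$, so $h:=b^\ell$ is harmonic. Since $h$ grows only exponentially, $P_th=h$.

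The proof of the next lemma adapts the overlap argument for extinction in low dimension, see Chapter IX of \cite{Lig} and \cite{CSY}.

\begin{lemma}\label{L:tree}
For every $x\in V$, $hK_{-t,0}(x)\to0$ a.s. as $t\to+\infty$.
\end{lemma}

\begin{proof}
The automorphisms fixing the end act transitively and multiply $h$ by constants, so we may take $x=o$. The process $H_t:=\langle a_t,h\rangle$ is a non-negative martingale with $H_0=1$. Let $H_\infty$ be its limit.

By \eqref{back}, the jump of $H$ at a ring of $\{y,y^+\}$ is $(a(y^+)-a(y))h(y)(A-bB)$. Its modulus is at most $b$ times the value of $H$ before the jump. Thus $H$ is bounded when stopped upon exceeding any given level. Since $\sup_tH_t<+\infty$ a.s., the predictable quadratic variation of $H$ is a.s. finite. Moreover $\|A-bB\|\geq(b-1)\|A\|>0$. Writing $a^+(y):=a(y^+)$, we conclude that
\[
\int_0^{+\infty}|(a_t-a_t^+)h|_2^2\,dt<+\infty\qquad\text{a.s.}
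\]
For a finitely supported $a$ one has
\[
|a^+h|_2^2=\sum_zb\,a(z)^2\frac{h(z)^2}{b^2}=\frac1b|ah|_2^2,
\]
and hence $|(a-a^+)h|_2\geq(1-b^{-1/2})|ah|_2$. Therefore
\begin{equation}\label{overlap}
I:=\int_0^{+\infty}|a_th|_2^2\,dt<+\infty\qquad\text{a.s.}
\end{equation}

Next, $\E[a_t(y)h(y)]=p_t(o,y)h(y)=P\{Y_t=y\}$, where $Y$ starts at $o$ and jumps from $y$ to $y^+$ at rate $rb$ and to each other neighbor at rate $r/b$. The variable $\ell(Y_t)$ has mean $r(b-1)t$ and variance $r(b+1)t$. The distance of $Y_t$ from the ray increases at rate at most $r$ and, when positive, decreases at rate $rb$. By comparison with the stationary birth and death chain, it is at least $j$ with probability at most $b^{-j}$.

Fix $j\geq1$. For $t\geq1$, let $F_t$ be the set of vertices $y$ at distance less than $j$ from the ray and such that $|\ell(y)-r(b-1)t|\le j\sqrt t$. Then $F_t$ has at most $C_j\sqrt t$ elements, and
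\[
Z_t:=\sum_{y\notin F_t}a_t(y)h(y)\qquad\text{satisfies}\qquad\E[Z_t]\le b^{-j}+\frac{r(b+1)}{j^2}=:\eps_j.
\]
By the Cauchy--Schwarz inequality, $H_t\le(C_j\sqrt t)^{1/2}|a_th|_2+Z_t$. A second application of it gives
\[
\frac1n\int_n^{2n}H_t\,dt\le C_j'\,n^{-1/4}I^{1/2}+\frac1n\int_n^{2n}Z_t\,dt.
\]
Let $n\to+\infty$. By \eqref{overlap} and Fatou's lemma, $\E[H_\infty]\le\eps_j$. Since $j$ is arbitrary, $H_\infty=0$ a.s.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:class}]
We first prove \eqref{mixture}.

\underline{Case 1: $G$ is a Harnack graph.}
Let $\eta$ have law $\mu$ and be independent of the noise. Then $\eta K_{-n,0}$ has law $\mu$ for every integer $n\geq1$. By Lemma \ref{L:max}, $M(\eta)<+\infty$ a.s. Corollary \ref{C:approx}, applied conditionally on $\eta$, shows that
\[
\eta K_{-n,0}(x)-P_n\eta(o)\,\zeta_0(x)\to0
\]
in probability, for every $x$. The variables $P_n\eta(o)$ are independent of $\zeta_0$, and they are tight because $P_n\eta(o)\le CM(\eta)$. If $\pi$ is any limit point of their laws, then \eqref{mixture} holds.

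\underline{Case 2: $G$ is recurrent.}
We couple the process with $\zeta$ through the same noise. By Kolmogorov's extension theorem there is a sequence $(\eta_n)_{n\in\Z}$, jointly stationary with the noise, such that each $\eta_n$ has law $\mu$ and $\eta_{n+1}=\eta_nK_{n,n+1}$. Moreover, the noise after time $n$ is independent of the $\sigma$-field $\mathcal F_n$ generated by $(\eta_m)_{m\le n}$ and by the noise before time $n$.

For $\lambda>0$ one has, coordinatewise,
\begin{equation}\label{super}
\min(\eta_1,\lambda\zeta_1)\geq\min(\eta_0,\lambda\zeta_0)K_{0,1}.
\end{equation}
Thus the bounded function $u(x):=\E[\min(\eta_0(x),\lambda\zeta_0(x))]$ satisfies $u\geq P_1u$. By recurrence $u$ is constant, and so equality holds a.s. in \eqref{super}. With $f:=\eta_0-\lambda\zeta_0$, this means that $|fK_{0,1}|=|f|K_{0,1}$ a.s.

For any $y,y'$, the event $\{K_{0,1}(y,o)K_{0,1}(y',o)>0\}$ is independent of $f$. It has positive probability, by \eqref{second} and irreducibility. Hence $f(y)f(y')\geq0$ a.s. It follows that, almost surely, for each rational $\lambda>0$ either $\eta_0\geq\lambda\zeta_0$ everywhere or $\eta_0\le\lambda\zeta_0$ everywhere. Since $\zeta_0\not\equiv0$, the variable $\Theta_0:=\sup\{\lambda\geq0:\eta_0\geq\lambda\zeta_0\}$ is finite and $\eta_0=\Theta_0\zeta_0$.

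In the same way $\eta_n=\Theta_n\zeta_n$, with $\Theta_n$ measurable with respect to $\mathcal F_n$. Multiplying by $K_{n,n+1}$ shows that $\Theta_{n+1}=\Theta_n$. So $\Theta_0$ is independent of the noise after time $-n$ for every $n$, and therefore of the whole noise. This gives \eqref{mixture}, with $\pi$ the law of $\Theta_0$.

Finally, each $\nu_\rho$ is extremal by Proposition \ref{P:field}. If $\pi$ is not a point mass, conditioning it on $[0,m]$ and on $(m,+\infty)$, for a suitable $m$, writes $\mu$ as a proper convex combination of two stationary measures with different means. So there are no other extremal measures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:KMP}]
(i) By the beta--gamma identity, each collision preserves the law of an i.i.d. Gamma field of shape $k$. This law is therefore stationary. When normalized to have mean one, it equals $\nu_1$ by Proposition \ref{P:field}(iii). Theorem \ref{T:class} gives the claim.

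(ii) A collision can be realized by replacing the two velocities with $\sqrt e\,(\cos\vartheta,\sin\vartheta)$, where $e$ is the sum of their squares and $\vartheta$ is uniform. The squared velocities follow \eqref{rule} with $U=\cos^2\vartheta$, which has law $\mathrm{Beta}(1/2,1/2)$. By (i), under a stationary measure they are a scale mixture of i.i.d. squared Gaussian variables.

The signs of $\cos\vartheta$ and $\sin\vartheta$ are fair, and independent of each other and of $U$. The probability that all vertices of a given finite set have collided by time $t$ tends to one. Hence, under a stationary measure, the signs can be taken i.i.d., fair and independent of the energies. This identifies the measure. Conversely, i.i.d. centered Gaussian fields are stationary by rotation invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Suppose that $M(\eta_0)=+\infty$. Then $\bar\eta_0(R)\to+\infty$ along a sequence of integers $R\to+\infty$. Along the times $t=R^2$, the laws of $\eta_t(o)$ are not tight by \eqref{flood}, and $P_t\eta_0(o)\to+\infty$ by \eqref{H1}. So neither of the two conditions holds.

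Suppose that $M(\eta_0)<+\infty$. Then $P_t\eta_0(o)$ is bounded for $t\geq1$. By Corollary \ref{C:approx}, $\eta_t$ converges in law to $\nu_\rho$ along every sequence of times tending to infinity along which $P_t\eta_0(o)\to\rho$. Since the measures $\nu_\rho$ are distinct, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
The tail assumption gives $-\log\E[e^{-\lambda\eta_0(0)}]\sim c_0\Gamma(1-\alpha)\lambda^\alpha$ as $\lambda\downarrow0$. Hence, if $\beta_t(y)\geq0$ are deterministic weights with $|\beta_t|_\infty\to0$ and $\sum_y\beta_t(y)^\alpha\to\Sigma<+\infty$, then
\begin{equation}\label{laplace}
\E\big[e^{-\lambda\langle\beta_t,\eta_0\rangle}\big]\to\exp\{-c_0\Gamma(1-\alpha)\Sigma\lambda^\alpha\}.
\end{equation}
Let $o=0$ and $m_t:=t^{\frac d2(\frac1\alpha-1)}$. First take $\beta_t=p_t(0,\cdot)/m_t$. Let $g$ be the centered Gaussian density with covariance $2rI$. The local central limit theorem, with the domination \eqref{H1}, gives
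\[
\Sigma=\int_{\R^d}g^\alpha=(4\pi r)^{d(1-\alpha)/2}\alpha^{-d/2}.
\]
So $P_t\eta_0(0)/m_t$ converges in law to $S$.

Next take for $\beta_t(y)$ the right-hand side of \eqref{LLT} divided by $m_t$. Then $\sum_y\beta_t(y)^\alpha\le C\omega(t)^\alpha\to0$, so $\langle\beta_t,\eta_0\rangle\to0$ in probability by \eqref{laplace}. With $\eta_0$ independent of the noise, this quantity bounds the conditional $L^2$ norm, given $\eta_0$, of
\[
m_t^{-1}\big(\eta_0K_{-t,0}(x)-P_t\eta_0(0)\,\zeta_0(x)\big).
\]
The last expression therefore tends to zero in probability for every $x$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tree}]
We keep the notation of Lemma \ref{L:tree}. For $k\geq1$, remove the edge $\{x_{k-1},x_k\}$ and let $V_k$ be the component containing $o$. The sets $V_k$ increase to $V$. Let $g_k(y)$ be the probability that the simple random walk on $G$ started at $y$ eventually stays outside $V_k$. The function $g_k$ is positive, bounded and harmonic.

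The walk hits a given neighbor of its starting point with probability $1/b$. Hence, for $y\in V_k$,
\[
g_k(y)=b^{-\dd(y,x_k)}g_k(x_k)=b^{\ell(y)-k}g_k(x_k).
\]
So $h_k:=g_k/g_k(o)$ is a bounded harmonic function which coincides with $h$ on $V_k$. Let $\zeta^{(k)}:=\zeta^{h_k}$ be the field given by Proposition \ref{P:field}.

We claim that, for every $x\in V$ and $\beta\in(0,1)$,
\begin{equation}\label{small}
\lim_{k\to+\infty}\E\big[\zeta_0^{(k)}(x)^\beta\big]=0.
\end{equation}
Indeed, $h_kK_{-s,0}(x)$ is the conditional expectation of $\zeta^{(k)}_0(x)$ given the noise in $(-s,0]$. By Jensen's inequality,
\[
\E\big[\zeta_0^{(k)}(x)^\beta\big]\le\E\big[(h_kK_{-s,0}(x))^\beta\big].
\]
For fixed $s$, $h_kK_{-s,0}(x)\to hK_{-s,0}(x)$ a.s. as $k\to+\infty$, because the sum has finitely many terms. In turn, $hK_{-s,0}(x)\to0$ a.s. as $s\to+\infty$, by Lemma \ref{L:tree}. For $k$ so large that $x\in V_k$, all these variables have mean $h(x)$, so their powers of order $\beta$ are uniformly integrable. Letting first $k\to+\infty$ and then $s\to+\infty$ proves \eqref{small}.

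Enumerate the vertices as $y_1,y_2,\dots$ and set $\beta_j:=j/(j+1)$. By \eqref{small} one can choose $k_1<k_2<\cdots$ such that
\[
\E\big[\zeta_0^{(k_j)}(y_i)^{\beta_j}\big]\le2^{-j}\qquad(1\le i\le j).
\]
Define
\[
\eta_t:=\sum_{j\geq1}\zeta_t^{(k_j)}.
\]
Fix $x$ and $\beta\in(0,1)$. For all large $j$ one has $\beta\le\beta_j$, and Jensen's inequality gives $\E[\zeta_0^{(k_j)}(x)^\beta]\le2^{-j\beta}$. By subadditivity of $u\mapsto u^\beta$, it follows that $\E[\eta_0(x)^\beta]<+\infty$. In particular $\eta_t\in\Omega$ a.s. On the other hand,
\[
\E[\eta_0(x)]=\sum_{j\geq1}h_{k_j}(x)=+\infty,
\]
since all but finitely many terms equal $h(x)>0$.

By linearity $\eta_t=\eta_sK_{s,t}$ for $s\le t$. Moreover $\eta_t$ is a function of the noise before time $t$, and this function commutes with time shifts. As in the proof of Proposition \ref{P:field}(ii), the process $(\eta_t)_t$ is stationary and mixing, and the law $\mu$ of $\eta_0$ is an extremal stationary measure.
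\end{proof}

\end{document}
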